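\documentclass[12pt,letterpaper]{article}
\usepackage{times,amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\quad Q.E.D.\par\vspace{0.2cm}}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Col}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\centerline{\Large\bf Type II$_1$ Factors With Prescribed Generators}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } We determine when finitely many given groups of
unitaries in a type II$_1$ factor with separable predual have conjugates that
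generate the factor. For two or more non-scalar groups, this happens exactly
when the free product of their von Neumann algebras is a factor. In that case
an arbitrarily small norm perturbation of any choice of conjugates generates a
strongly dense subgroup of the whole unitary group. In particular, the unitary
group of every such factor is topologically generated by two elements, of
orders two and three.

\vspace{0.2cm}\noindent{\bf Keywords:} generator problem, type II$_1$ factor,
unitary group, free product

\vspace{0.2cm}\noindent{\bf 2020 Mathematics Subject Classification:} Primary
46L10, Secondary 46L54, 22A05

\section{Introduction}

Let $\M$ be a factor of type II$_1$ with separable predual and tracial state
$\tau$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. This norm gives the unitary group
$\U(\M)$ its strong operator topology. A set of unitaries may generate $\M$ as a
von Neumann algebra. It may also {\em topologically generate} $\U(\M)$, that is,
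generate a $\|\cdot\|_2$-dense subgroup. The second property is much stronger:
the canonical unitaries of a group factor form a discrete subgroup.

The generator problem asks whether $\M$ is generated by a single operator.
Positive answers were found by Popa \cite{PoC} in the presence of a Cartan
subalgebra, by Ge and Popa \cite{GP} for property $\Gamma$, and by Ge and Shen
\cite{GS} for some factors with property T. Shen \cite{Sh} unified and extended
these results through an invariant $\mathcal G(\M)$, whose vanishing implies
single generation; see \cite{DSSW,GKPT} for later developments. The problem was
solved in a 2026 preprint of OpenAI \cite{OA}. It is shown there that, for an
irreducible subfactor $\mathcal P\subset\M$, the unitaries $u$ with
$W^*(\mathcal P,u)=\M$ form a $\|\cdot\|_2$-dense $G_\delta$ set. Consequently
every $\M$ is singly generated and has $\mathcal G(\M)=0$.

This leaves the questions of which operators can serve as generators, and whether
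they can generate in the stronger sense. Our model is a theorem of Gerhardt
\cite{Ge} on Zariski dense subgroups of special linear groups generated by
elements of prescribed conjugacy classes. There the only obstructions are large
eigenspaces and pairs of quadratic elements. We obtain a complete answer of the
same kind for type II$_1$ factors, with arbitrary subgroups in place of single
elements. For a von Neumann subalgebra $\A\subset\M$ put
$$
d(\A)=1-\max\{\tau(a)/k^2 \ |\ a \text{ a central projection of }\A,\
\A a\simeq M_k(\C),\ k\ge1\},
$$
with $d(\A)=1$ if $\A$ is diffuse. Let $G_1,\ldots,G_n$ $(n\ge2)$ be subgroups of
$\U(\M)$, none consisting of scalars, and let $\A_i=W^*(G_i)$. Theorem
\ref{main} shows that the following are equivalent.
\begin{enumerate}
\item Some unitary conjugates of $G_1,\ldots,G_n$ generate $\M$.
\item The tuples $(u_i)$ for which the groups $u_iG_iu_i^*$ topologically
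generate $\U(\M)$ form a dense $G_\delta$ subset of $\U(\M)^n$, both for the
operator norm and for $\|\cdot\|_2$.
\item The tracial free product $\A_1*\cdots*\A_n$ is a factor.
\item $\sum_i d(\A_i)\ge1$, and it is not the case that $n=2$ and
$\dim\A_1=\dim\A_2=2$.
\end{enumerate}
Thus the answer does not depend on $\M$. Theorem \ref{structure} also identifies
the algebra generated by generic conjugates when the inequality fails. As a special
case, the theorem of \cite{OA} holds for every von Neumann subalgebra
$\mathcal P\ne\C1$, and with density in the operator norm. Section 6 gives further
consequences.

We use from \cite{OA} that every corner of $\M$ has two generators; a proof is
included in Section 3. We also borrow from that paper the device of working at a
point of continuity of a semicontinuous function. Section 4 adapts the
cut-and-paste method of \cite{GP,GS,Sh} to the Lie algebra generated by the
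commutators $[\A_1,\A_2]$. Section 5 shows that these commutators generically lie
in the Lie algebra of the closed group generated by the $G_i$, even if the $G_i$
are finite.

\vspace{0.2cm}

We write $W^*(S)$ for the unital von Neumann algebra generated by $S$, $\ell(x)$
for the left support of $x$, and $\M^\omega$ for the tracial ultrapower along a
free ultrafilter on $\mathbb N$. Closed subgroups of $\U(\M)$, and closed or dense
subsets of $\M$, are understood in $\|\cdot\|_2$ unless we say otherwise. The word
``near'' always refers to the operator norm.

\section{Definitions}

\begin{Def}
A configuration is a tuple $u\in\U(\M)^n$. A property holds for generic $u$ if it
holds on a dense $G_\delta$ subset of $\U(\M)^n$ for the operator norm. Given
subgroups $G_1,\ldots,G_n$ of $\U(\M)$ and $a\in\A_i=W^*(G_i)$, we write
$a_u=u_iau_i^*$. We denote by $H_u$ the closed subgroup, and by $\N_u$ the von
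Neumann algebra, generated by the groups $u_iG_iu_i^*$.
\end{Def}

By Baire's theorem, countably many generic properties hold together generically.

\begin{lemma}\label{cont}
Let $\Phi$ be a nonempty family of norm continuous maps $\U(\M)^n\to\M$, and let
$S_u$ be the closure of $\{\varphi(u)\ |\ \varphi\in\Phi\}$. For generic $u$, all
the functions $v\mapsto\operatorname{dist}_2(y,S_v)$, $y\in\M$, are norm
continuous at $u$.
\end{lemma}
\pf Each function is an infimum of continuous functions. It is therefore upper
semicontinuous, and so continuous at generic points. Apply this to a countable
dense set of $y$, and note that the distance is $1$-Lipschitz in $y$.\qed

We use Popa's independence theorem \cite{Po95}, \cite[Theorem 0.1(a)]{Po14} in the
following form. {\em If $\mathcal P\subset\M$ is a subfactor with
$\mathcal P'\cap\M=\C1$, and $\B\subset\M^\omega$ has separable predual, then
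$\mathcal P^\omega$ contains a Haar unitary free from $\B$.} In particular there
are Haar unitaries $w_i\in\M^\omega$ such that $\M,w_1,\ldots,w_n$ are free. We call
$w$ a {\em free configuration}. The algebras $w_i\A_iw_i^*$ are then free.

Every $w\in\U(\M^\omega)^n$ is represented by a sequence of configurations in $\M$.
If $\|w_i-u_i\|<\delta<1$ with $u_i\in\U(\M)$, the representatives can be chosen to
satisfy the same inequality: lift the logarithm of $u_i^*w_i$ without increasing
its norm.

The next lemma is a version of the familiar fact that a polynomial matrix has
maximal rank at a generic point.

\begin{lemma}\label{rank}
Let $\varphi_1,\ldots,\varphi_l$ be noncommutative polynomials in $u_i,u_i^*$ with
coefficients in $\M$, and put $r(u)=\tau(\bigvee_j\ell(\varphi_j(u)))$. If
$w\in\U(\M^\omega)^n$, then $r(u)\ge r(w)$ for generic $u\in\U(\M)^n$.
\end{lemma}
\pf Fix $\rho<r(w)$. We have $r=\sup_k\tau(ka(1+ka)^{-1})$ with
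$a=\sum\varphi_j\varphi_j^*$. So $O=\{u\ |\ r(u)>\rho\}$ is open and contains a term
of a sequence representing $w$. It suffices to show that $O$ is norm dense.

Given $u$, choose $u'\in O$ and $N$ with $(u_i^*u_i')^N=1$ for all $i$. Write
$u_i^*u'_i=\sum_{j=0}^{N-1}\lambda_0^jq_{ij}$, where $\lambda_0=e^{2\pi i/N}$ and the
$q_{ij}$ are spectral projections. For $|\lambda|=1$ put
$u_i(\lambda)=u_i\sum_j\lambda^jq_{ij}$. Up to a power of $\lambda$, the row
$(\varphi_j(u(\lambda)))_j$ is a polynomial $F(\lambda)$, of degree at most $D$ say.

Let $\rk$ denote the unnormalized trace of the left support of a matrix over $\M$.
Multiplication by $F$, from polynomials of degree $<K$ to polynomials of degree
$<K+D$, is given by a matrix $T$ over $\M$. In the bases $(\lambda-\lambda_0)^j$ it is
block triangular, with $K$ diagonal blocks $F(\lambda_0)$. On the other hand,
evaluation at $K+D$ distinct points $\lambda_1,\ldots,\lambda_{K+D}$ of the circle is
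an invertible scalar matrix on the target. Therefore
$$
K\rk F(\lambda_0)\le\rk T\le\sum_{j=1}^{K+D}\rk F(\lambda_j).
$$
For large $K$ some $u(\lambda_j)$ lies in $O$, and all the $\lambda_j$ may be taken
as near to $1$ as we wish.\qed

Let $H$ be a closed subgroup of $\U(\M)$. By the Lie product formula and the
inequality $\|e^{ix}-e^{iy}\|_2\le\|x-y\|_2$, the self-adjoint $x\in\M$ with
$e^{itx}\in H$ for all real $t$ form a closed real subspace of $\M$. Let $\g(H)$ be
its complex span. It is closed, stable under adjoints, and invariant under
conjugation by $H$. Differentiating $e^{itx}ye^{-itx}$ shows that it is a Lie
algebra. (It is the complexified bounded part of the Lie algebra studied by Ando
and Matsuzawa \cite{AM}.)

\begin{Def}
A projection $f\in\M$ is full for $H$ if $f\M f\subset\g(H)$, or equivalently if
$\U(f\M f)+(1-f)\subset H$. A block is a maximal nonzero full projection.
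\end{Def}

\begin{lemma}\label{block}
Let $\g=\g(H)$.
\begin{enumerate}[(a)]
\item If $f_1,f_2$ are nonzero orthogonal projections and $f_1\M f_2\subset\g$, then
$f_1+f_2$ is full.
\item If $f,f'$ are full and $ff'\ne0$, then $f\vee f'$ is full.
\item Every nonzero full projection lies under a block. Distinct blocks are
orthogonal, $H$ permutes them by conjugation, and each of them commutes with $\g$.
\end{enumerate}
\end{lemma}
\pf (a) Put $f=f_1+f_2$, and let $\eta\in L^2(f\M f)$ be orthogonal to
$\g\cap f\M f$. Then $\eta$ commutes with $f_1$, and $\tau(\eta^*[a,b])=0$ for
$a\in f_1\M f_2$, $b\in f_2\M f_1$. Hence $\eta^*$ commutes with all such $a$ and
$b$, and so is a scalar. Thus $\g$ contains all elements of $f\M f$ of trace zero,
among them $x=f-\tau(f)q/\tau(q)$ for projections $0\ne q\le f$. As $\tau(q)\to0$ we
have $e^{itx}\to e^{itf}$, so $f\in\g$.

(b) If $x\in\g$, then $fx(1-f)=\frac12([f,[f,x]]+[f,x])\in\g$. Taking $x=f'bf'$ and
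bracketing with $a\in f\M f$ gives $af'bf'(1-f)\in\g$ for all $b\in\M$. Since
$ff'\neq0$ and $\M$ is a factor, the products $af'b$ span a dense subspace of $f\M$.
The right support of $f'(1-f)$ is $f\vee f'-f$. Hence
$f\M(f\vee f'-f)\subset\g$, and (a) applies unless $f'\le f$.

(c) Increasing suprema of full projections are full, so blocks exist. They are
orthogonal by (b), and are clearly permuted by $H$. If $z$ is a block and
$x=x^*\in\g$, the continuous path of blocks $e^{itx}ze^{-itx}$ must be constant.\qed

\begin{Def}
An atom of size $k$ of a von Neumann subalgebra $\A$ is a central projection $a$ of
$\A$ with $\A a\simeq M_k(\C)$. We put $d(a)=1-\tau(a)/k^2$. An obstruction for
$\A_1,\ldots,\A_n$ is a tuple $\mathbf a=(a_i)$ of atoms $a_i$ of $\A_i$ with
$\sum d(a_i)<1$. Its size $k(\mathbf a)$ is the product of the sizes of the $a_i$,
and its weight is $k(\mathbf a)^2(1-\sum d(a_i))$. The tuple $(\A_i)$ is dihedral if
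$n=2$ and $\dim\A_1=\dim\A_2=2$.
\end{Def}

There is no obstruction precisely when $\sum d(\A_i)\ge1$. We shall use the
following theorem of Dykema \cite{Dy} and Ueda \cite{Ue}. {\em Let $n\ge2$ and
$\A_i\ne\C1$ for all $i$. Then}
\begin{equation}\label{free}
\A_1*\cdots*\A_n=\mathcal Q\oplus\mathcal F,\qquad
\mathcal F=\bigoplus_{\mathbf a}M_{k(\mathbf a)}(\C),
\end{equation}
{\em where $\mathbf a$ runs over the finitely many obstructions, the unit of each
matrix summand has trace equal to the weight of $\mathbf a$, and $\mathcal Q$ is
nonzero and diffuse. Outside the dihedral case, $\mathcal Q$ is a type II$_1$ factor
with $\mathcal Q'\cap\mathcal Q^\omega=\C$.} These papers treat $n=2$. The general
case follows by induction, since the atom attached to $\mathbf a$ has
$d=\sum d(a_i)$.

\begin{lemma}\label{atom}
For every obstruction $\mathbf a$, the algebra $\N=\bigvee\A_i$ has an atom
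$z\le\bigwedge a_i$ of size $k(\mathbf a)$, whose trace is at least the weight of
$\mathbf a$. At most one of the algebras $\A_iz$ is non-scalar.
\end{lemma}
\pf An atom of size greater than one has $d\ge3/4$. So we may assume that
$a_2,\ldots,a_n$ have size one. Let $\{e_{jl}\}_{j,l=1}^k$ be matrix units of
$\A_1a_1$. Let $f\le e_{11}$ be the largest projection with $(1-a_i)e_{j1}f=0$ for all
$j$ and all $i\ge2$. Then
$$
\tau(f)\ge\tau(a_1)/k-k\sum_{i\ge2}d(a_i)=k\Big(1-\sum_{i\ge1}d(a_i)\Big).
$$
The projection $z=\sum_je_{j1}fe_{1j}\in\N$ commutes with $\A_1$ and lies under every
$a_i$. It has the stated properties.\qed

\section{Every Type II$_1$ Factor Has Two Generators}

The following theorem is due to OpenAI \cite{OA}, where single generation is then
deduced. The perturbation and the category argument below are taken from there. Only
the estimate of the long product is carried out differently.

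\begin{Th}\label{two}
Every type II$_1$ factor $\M$ with separable predual is generated by two elements.
\end{Th}
\pf By \cite{Po81}, $\M$ contains a hyperfinite subfactor $\mathcal R$ with
$\mathcal R'\cap\M=\C1$, and $\mathcal R$ is singly generated (see \cite{Sh}). Let
$u\in\U(\M)$ be a point given by Lemma \ref{cont} for $S_v=W^*(\mathcal R,v)$. We show
that $S_u=\M$. If not, choose $0\ne y\in\M$ orthogonal to $S_u$.

Fix $m$, and take Haar unitaries $w_0,\ldots,w_m\in\mathcal R^\omega$ such that
$\M,w_0,\ldots,w_m$ are free. Put $g_k=w_1u\cdots w_ku$ and $g=g_mw_0$. A Haar unitary
free from an algebra remains so when multiplied on both sides by unitaries of that
algebra. Hence $g_1,\ldots,g_m,g$ are Haar unitaries, and together with $\M$ they form
a free family. Put $\B=W^*(\M,g)$, $z=yg^*$ and $s=z-z^*$. Then $\tau(z)=\tau(z^2)=0$,
so
$$
\tau(z^*e^{ts})=t\|y\|_2^2+O(t^2).
$$
This function of $t$ does not depend on $m$. Fix $t>0$ at which it is nonzero.

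Let $h=\frac tm\sum_{j=1}^mg_j^*sg_j$ and $v=ue^h$. Then
$$
W:=w_1v\cdots w_mvw_0=U_1\cdots U_m\,g,\qquad
U_k=g_ke^hg_k^*=\exp\Big(\frac{ts}m+X_k\Big),
$$
where $X_k=\frac tm\sum_{j\ne k}(g_kg_j^*)s(g_kg_j^*)^*$. The conjugates of $\B$ by
distinct elements of the free group $\langle g_1,\ldots,g_m\rangle$ are free, and the
elements $g_kg_j^*$ $(j\ne k)$ are distinct and nontrivial. So $\B,X_1,\ldots,X_m$ are
free. For free centered self-adjoint elements one has
$\|\sum a_j\|\le\max\|a_j\|+2(\sum\|a_j\|_2^2)^{1/2}$ by \cite{Vo}. Thus $\|h\|$ and
$\|X_k\|$ are $O(m^{-1/2})$. Since $\tau(X_k^2)=-t^2\|s\|_2^2(m-1)/m^2$, the
trace-preserving conditional expectation onto $\B$ satisfies
$$
E_\B(U_k)=1+\frac1m\Big(ts-\frac{t^2}2\|s\|_2^2\Big)+O(m^{-3/2})
$$
in norm, uniformly in $k$. The algebras $W^*(\B,X_k)$ are free over $\B$, so
$E_\B(U_1\cdots U_m)=\prod E_\B(U_k)$. Therefore
$$
\tau(y^*W)=\tau(z^*U_1\cdots U_m)\longrightarrow
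e^{-t^2\|s\|_2^2/2}\,\tau(z^*e^{ts})\ne0\qquad(m\to\infty).
$$
Passing to representatives, we find $v\in\U(\M)$ arbitrarily near $u$, and unitaries
$W\in S_v$, with $|\tau(y^*W)|$ bounded away from zero. Since
$\operatorname{dist}_2(y,S_v)^2\le\|y\|_2^2-|\tau(y^*W)|^2$, this contradicts
continuity at $u$.\qed

\section{A Cut-and-Paste Theorem for Commutators}

The first lemma describes the matrix that we shall paste in. Its entry $ie_{13}$
serves to separate the two diagonal corners.

\begin{lemma}\label{four}
Let $H$ be a closed subgroup of $\U(\M)$. Suppose a corner of $\M$ is identified with
$M_4(\mathcal P)\otimes M_2(\C)$, where $\mathcal P=W^*(a,b)$. Let $\pi_+,\pi_-$ be
complementary minimal projections of $M_2(\C)$, and write
$\langle\alpha\rangle=\alpha\otimes\pi_+-\alpha^*\otimes\pi_-$. If
$\langle\alpha\rangle\in\g(H)$ for each $\alpha$ in the list
\begin{equation}\label{list}
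e_{12},\quad e_{23},\quad e_{34},\quad ie_{13},\quad ae_{14},\quad be_{24},
\end{equation}
then $1\otimes\pi_+$ and $1\otimes\pi_-$ are full.
\end{lemma}
\pf Let $\mathfrak h=\{\alpha\ |\ \alpha\otimes\pi_+\in\g(H)\}$. This is a closed
self-adjoint Lie algebra, stable under brackets with the elements (\ref{list}) and
their adjoints. It contains $e_{13}$, because
$$
[\langle e_{12}\rangle,\langle e_{23}\rangle]-i\langle ie_{13}\rangle
=2e_{13}\otimes\pi_+ .
$$
So it contains $[e_{13},e_{32}]=e_{12}$ and $[e_{13},e_{34}]=e_{14}$, and hence all
$e_{jk}$ with $j\ne k$. It also contains $[e_{21},ae_{14}]=ae_{24}$ and
$[e_{12},be_{24}]=be_{14}$. For distinct $j,k,l$ we have $[xe_{jk},ye_{kl}]=xye_{jl}$.
Therefore $\{x\in\mathcal P\ |\ xe_{jk}\in\mathfrak h\}$ is independent of $j\ne k$, and
is a closed unital $*$-algebra containing $a$ and $b$. It equals $\mathcal P$, and
$1\otimes\pi_+$ is full by Lemma \ref{block}(a). Replacing $\langle\alpha\rangle$ by
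$-\langle\alpha\rangle^*$ interchanges $\pi_+$ and $\pi_-$.\qed

\begin{Th}\label{cut}
Let $p\in\M$ be a projection, $\B\subset\M$ a von Neumann subalgebra with $\dim\B\ge3$,
and $c\in\B$ a projection. For $u\in\U(\M)^2$ write $p_u=u_1pu_1^*$ and
$b_u=u_2bu_2^*$ $(b\in\B)$. Let $K_u$ be the closed group generated by the unitaries
$\exp[p_u,b_u]$, $b=b^*\in\B$. For generic $u$, the projection $\ell([p_u,c_u])$ is
full for $K_u$.
\end{Th}
\pf Let $u$ be any point of continuity in Lemma \ref{cont} for the family $K_v$.
Renaming $p$ and $\B$, assume that $u=(1,1)$. We may suppose that $E=\ell([p,c])\ne0$.
After replacing $c$ by $1-c$ if necessary, one of the following holds.
\begin{enumerate}[(I)]
\item There is a projection $r\in\B$ with $r\le c$ and $r\neq0,c$.
\item $\B\simeq M_2(\C)$, and there is $t\in\B$ with $t^*t=c$, $tt^*=1-c$. In this case
put $r=t+t^*$.
\end{enumerate}
By the structure theory of two projections, $E$ commutes with $p$ and $c$. With
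$e_0=cE$, the polar part $v$ of $(1-c)pc$ satisfies $v^*v=e_0$ and $vv^*=E-e_0$. It
identifies $E\M E$ with $e_0\M e_0\otimes M_2(\C)$ in such a way that
$$
cE=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
pE=R(\theta)\,cE\,R(\theta)^*,\qquad
R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
$$
for some $\theta\in e_0\M e_0$ with $0\le\theta\le\pi/2$. Fix a maximal abelian
subalgebra $\mathcal D$ of $e_0\M e_0$ containing $\theta$. Call a nonzero projection
$e\in\mathcal D$ {\em small} if $\tau(e)\le\min\{\tau(r),\tau(c-r)\}$ in case (I), or if
$\tau(e)\le1/4$ in case (II).

{\em We claim that, for each small $e$, there are configurations $u'$ arbitrarily near
$u$ such that $e\otimes1$ is full for $K_{u'}$.} By the choice of $u$, the claim implies
that $e\otimes1$ is full for $K_u$. Partition $e_0$ in $\mathcal D$ so finely that the
sum of any two pieces is small. By Lemma \ref{block} all the corresponding projections
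$e\otimes1$ lie under one block, so $E$ is full. It remains to prove the claim.

\vspace{0.2cm}
{\em Step 1: the available perturbations.} Conjugating $p$ by
$R(\theta')R(\theta)^*+1-E$ replaces $\theta$ by any nearby self-adjoint
$\theta'\in e_0\M e_0$. The compression of $r$ by $e\otimes1$ is
$$
\text{(I)}\ \begin{pmatrix}x&0\\0&0\end{pmatrix},\quad x=ere;\qquad\qquad
\text{(II)}\ \begin{pmatrix}0&\beta^*\\ \beta&0\end{pmatrix},\quad\beta=ev^*te=x+iy,
$$
with $x,y$ self-adjoint. We vary it by conjugating $\B$ with a unitary near $1$ that
commutes with $c$. Recall that nearby partial isometries with the same initial
projection differ by left multiplication by a unitary near $1$.

In case (I), smallness lets us write $re=V_1x^{1/2}$ and $(c-r)e=V_2(e-x)^{1/2}$, with
$V_j^*V_j=e$, $V_1V_1^*\le r$ and $V_2V_2^*\le c-r$. If $0\le x'\le e$ is near $x$, then
$V_1x'^{1/2}+V_2(e-x')^{1/2}=Ue$ for some $U\in\U(c\M c)$ near $c$. We get $eU^*rUe=x'$.

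In case (II), smallness lets us write $te=v\beta+V(e-\beta^*\beta)^{1/2}$, with $V^*V=e$
and $VV^*\le1-c-vev^*$. If $\beta'\in e\M e$ is a contraction near $\beta$, then
$v\beta'+V(e-\beta'^*\beta')^{1/2}=Ute$ for some unitary $U$ of $(1-c)\M(1-c)$ near $1-c$.
We get $ev^*Ute=\beta'$.

After one such perturbation we may assume that $x$ has spectrum inside $(0,1)$ in case
(I), and that $\|\beta\|<1$ and $y\ne0$ in case (II). Then every sufficiently small
self-adjoint change of $x$ in $e\M e$ is available, with $y$ kept fixed.

\vspace{0.2cm}
{\em Step 2: cutting and pasting.} Let $\delta>0$ be small. Partition $e_0$ into finitely
many projections $q\in\mathcal D$, each under $e$ or under $e_0-e$, on which $\theta$ is
within $\delta$ of a scalar. Subdivide each $q\le e$ by spectral projections of $qxq$.
This gives a finite partition of $e$ into nonzero projections $f$ with
$\|fxf-\lambda_ff\|\le\delta$ for some real $\lambda_f$.

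By Theorem \ref{two} we can write $f\M f=M_4(\mathcal P_f)$, where $\mathcal P_f$ is
generated by two contractions. Let $m_f$ be the sum of the corresponding six elements
(\ref{list}). Replace each diagonal entry $fxf$ by $\lambda_ff+\delta(m_f+m_f^*)$. By a
further arbitrarily small change, arrange that $fxf'\ne0$ for all $f\ne f'$. The total
change in $x$ has norm $O(\delta)$.

Let $\{e_S\}$ be the partition of $e_0$ formed by the diagonal matrix units of the
algebras $M_4(\mathcal P_f)$ and the pieces $q\le e_0-e$. Replace $\theta$ by an element
$\sum\theta_Se_S$ within $3\delta$ of it, where $0<\theta_S<\pi/2$ and the numbers
$s_S=\frac12\sin2\theta_S$ are linearly independent over $\mathbb Q$. By Step 1 these
changes are realized by a configuration $u'$ as near to $u$ as we wish. We keep the
letters $p,r,x$ for the perturbed operators, and put $\g=\g(K_{u'})$.

\vspace{0.2cm}
{\em Step 3: the commutators.} Pass to the basis $(1,\pm i)/\sqrt2$ of $\C^2$, with
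coordinate projections $\pi_\pm$. Put $\zeta_S=e^{2i\theta_S}$. On $e_S\otimes1$ we have
$$
p=\frac12\begin{pmatrix}1&\bar\zeta_S\\ \zeta_S&1\end{pmatrix},\qquad
c=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$
Hence $\eta=i[p,c]=\sum_Ss_S\,e_S\otimes(\pi_+-\pi_-)$. Both $\eta$ and $\xi=[p,r]$ lie in
$\g$. For $e_S,e_T\le e$ write $x_{ST}=e_Sxe_T$ and $y_{ST}=e_Sye_T$. In the two cases,
$(e_S\otimes1)r(e_T\otimes1)$ is now
$$
\frac{x_{ST}}2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\begin{pmatrix}y_{ST}&-ix_{ST}\\ ix_{ST}&-y_{ST}\end{pmatrix},
$$
and therefore $(e_S\otimes1)\xi(e_T\otimes1)$ is, respectively,
\begin{equation}\label{entries}
\frac{x_{ST}}4\begin{pmatrix}\bar\zeta_S-\zeta_T&\bar\zeta_S-\bar\zeta_T\\
\zeta_S-\zeta_T&\zeta_S-\bar\zeta_T\end{pmatrix},\qquad
\frac12\begin{pmatrix}i(\bar\zeta_S+\zeta_T)x_{ST}&-(\bar\zeta_S+\bar\zeta_T)y_{ST}\\
(\zeta_S+\zeta_T)y_{ST}&-i(\zeta_S+\bar\zeta_T)x_{ST}\end{pmatrix}.
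\end{equation}
The $\zeta_S$ have distinct positive imaginary parts. So no scalar coefficient here
vanishes when $S\ne T$, and the coefficients of $y_{ST}$ never vanish.

Since $\eta$ has finite spectrum, the projections onto the eigenspaces of
$\operatorname{ad}\eta$ are polynomials in $\operatorname{ad}\eta$, and they preserve $\g$.
Let $S\ne T$. By rational independence, the component of $\xi$ for the eigenvalue
$s_S-s_T$ is
$$
(e_S\otimes\pi_+)\xi(e_T\otimes\pi_+)+(e_T\otimes\pi_-)\xi(e_S\otimes\pi_-).
$$
By (\ref{entries}) this is a nonzero scalar times $\langle x_{ST}\rangle$. Lemma
\ref{four} now shows that each $f\otimes\pi_\pm$ is full.

Finally, (\ref{entries}) gives $(f\otimes\pi_\pm)\xi(f'\otimes\pi_\pm)\ne0$ for $f\ne f'$.
It also gives $(e\otimes\pi_+)\xi(e\otimes\pi_-)\ne0$: in case (I) because $x_{ST}\ne0$ for
some $S\ne T$, and in case (II) because $y\ne0$. As $\xi$ commutes with every block, all the
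$f\otimes\pi_\pm$ lie under the same block. So $e\otimes1$ is full.\qed

\section{Main Results}

To apply Theorem \ref{cut} we must find commutators in $\g(H_u)$. They will come from high
powers of a slightly perturbed product.

\begin{lemma}\label{power}
Let $g,h\in\U(\M)$, and suppose that $\N=W^*(g,h)$ satisfies
$\N'\cap\N^\omega=Z(\N)^\omega$, where $Z(\N)$ is the center. Let $\psi=\psi^*\in W^*(gh)$
and $\epsilon>0$. There are conjugates $g',h'$ of $g,h$, by unitaries arbitrarily near $1$,
and an integer $m$ such that
$$
\|(g'h')^mh'(g'h')^{-m}h'^*-e^{i\psi}he^{-i\psi}h^*\|_2<\epsilon .
$$
\end{lemma}
\pf Put $w=gh$. Choose self-adjoint $\theta_m\in W^*(w)$ with $\|\theta_m\|\le\pi$ and
$w^me^{i\theta_m}=e^{i\psi}$. Let $\chi_m=E_{Z(\N)}(\theta_m)$ and
$\theta=(\theta_m-\chi_m)_m\in\N^\omega$. For $X,Y\in\N^\omega$ set
$$
\Lambda(X,Y)=h^*(g^*Xg-X)h+(h^*Yh-Y).
$$
A vector of $L^2(\N^\omega)$ orthogonal to the range of $\Lambda$ commutes with $h$ and then
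with $g$. By hypothesis it lies in $L^2(Z(\N)^\omega)$, so it is orthogonal to $\theta$.
Hence there are bounded self-adjoint sequences $X=(X_m)$ and $Y=(Y_m)$ with
$\|\Lambda(X,Y)-\theta\|_2<\epsilon/3$.

Put $g_m=e^{iX_m/m}ge^{-iX_m/m}$ and $h_m=e^{iY_m/m}he^{-iY_m/m}$. In norm,
$$
g_mh_m=w\Big(1+\frac im\Lambda(X_m,Y_m)\Big)+O(m^{-2}).
$$
So $\lim_\omega m\|g_mh_m-we^{i(\theta_m-\chi_m)/m}\|_2<\epsilon/3$. The elements
$w,\theta_m,\chi_m$ commute. Taking $m$-th powers gives
$$
\lim_\omega\|(g_mh_m)^m-e^{i\psi}e^{-i\chi_m}\|_2<\epsilon/3 .
$$
The central unitary $e^{-i\chi_m}$ cancels in the group commutator with $h$, and
$\|h_m-h\|\to0$. A suitable large $m$ therefore works.\qed

\begin{Prop}\label{comm}
Let $G_1,G_2$ be any subgroups of $\U(\M)$. For generic $u\in\U(\M)^2$, we have
$[a_u,b_u]\in\g(H_u)$ for all $a\in\A_1$ and $b\in\A_2$.
\end{Prop}
\pf Each $G_i$ has a countable dense subset, whose span is dense in $\A_i$. As $\g(H_u)$ is
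a closed subspace, it is enough to treat one pair $g\in G_1$, $h\in G_2$.

Let $\psi(u)$ be the real or the imaginary part of $g_uh_u$, and put
$y_t(u)=e^{it\psi(u)}h_ue^{-it\psi(u)}h_u^*$. If $y_t(u)\in H_u$ for all rational $t$, the Lie
product formula gives $\psi(u)-h_u\psi(u)h_u^*\in\g(H_u)$. If this holds for both choices of
$\psi$, then $g_uh_u-h_ug_u\in\g(H_u)$. So it suffices to prove that, for fixed $\psi$, $t$ and
$\epsilon>0$, the open set of those $u$ for which
\begin{equation}\label{word}
\|(g_uh_u)^mh_u(g_uh_u)^{-m}h_u^*-y_t(u)\|_2<\epsilon\quad\text{for some }m
\end{equation}
is norm dense.

Let $\widetilde\M\subset\M^\omega$ be generated by $\M$ and a Haar unitary free from $\M$. By
(\ref{free}) it is a type II$_1$ factor with separable predual and without property $\Gamma$,
and so are its nonzero corners. We claim that, for generic $v\in\U(\widetilde\M)^2$, the
algebra $\N=W^*(g_v,h_v)$ satisfies $\N'\cap\N^\omega=Z(\N)^\omega$.

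If $W^*(g)$ and $W^*(h)$ both have dimension at most two, then $\N$ is a direct sum of algebras
of types I$_1$ and I$_2$, and the claim is clear. Otherwise apply Theorem \ref{cut} in
$\widetilde\M$ to all pairs $p,c$ from countable families of projections generating these two
algebras. For generic $v$, all the projections $\ell([p_v,c_v])$ are full for $\U(\N)$. The
blocks of $\U(\N)$ are central projections $z_j$ of $\N$ with $\N z_j=z_j\widetilde\M z_j$. On
$1-\sum z_j$ the commutators $[p_v,c_v]$ vanish. Thus $\N$ is the direct sum of an abelian
algebra and countably many factors without property $\Gamma$. A bounded central sequence is
asymptotically scalar on each $z_j$, and $\sum\tau(z_j)\le1$. The claim follows.

Now let $u\in\U(\M)^2$, and choose such a $v$ near $u$. By Lemma \ref{power} and the continuity
of $y_t$, some configuration in $\widetilde\M$ near $v$ satisfies (\ref{word}). Passing to
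representatives gives a configuration in $\M$ near $u$ that satisfies (\ref{word}).\qed

From now on $n\ge2$, and $G_1,\ldots,G_n$ are subgroups of $\U(\M)$ with
$\A_i=W^*(G_i)\ne\C1$. If $n=2$, we number them so that $\dim\A_2\ge3$ whenever this is
possible. Fix projections $p\in\A_1$ and $c\in\A_2$ different from $0$ and $1$, and put
$x(u)=i[p_u,c_u]$.

\begin{Prop}\label{seed}
If $(\A_i)$ is not dihedral, then $\ell(x(u))$ is full for $H_u$ for generic $u$.
\end{Prop}
\pf The conclusion holds at $u$ exactly when $\exp(i\,x(u)\,y\,x(u))\in H_u$ for all $y$ in a
countable dense set of self-adjoint elements. This is a $G_\delta$ condition, so only norm
density is at issue.

Given $u$, let $G$ be the group generated by $u_iG_iu_i^*$, $i\ge2$. We may assume that
$\dim W^*(G)\ge3$. For $n=2$ this holds by our numbering. For $n\ge3$, Lemma \ref{rank} applied
to a free configuration shows that the conjugates of $\A_2$ and $\A_3$ generically do not
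commute.

Apply Theorem \ref{cut} to $p_u$, $W^*(G)$ and $c_u$, and apply Proposition \ref{comm} to the
groups $u_1G_1u_1^*$ and $G$. For generic $v\in\U(\M)^2$, the configuration
$u'=(v_1u_1,v_2u_2,\ldots,v_2u_n)$ then satisfies $K_v\subset H_{u'}$, and $\ell(x(u'))$ is full
for $K_v$. Take $v$ near $(1,1)$.\qed

\begin{Th}\label{structure}
Suppose $(\A_i)$ is not dihedral, and let $\mathcal F$ be the finite-dimensional summand of the
free product in (\ref{free}). For generic $u$ there is a projection $z\in\M$ such that
$$
\N_u=z\M z\oplus\mathcal F_u\qquad\text{and}\qquad H_u\supset\U(z\M z)+(1-z),
$$
where $\mathcal F_u\simeq\mathcal F$ by a trace-preserving isomorphism.
\end{Th}
\pf Let $w$ be a free configuration, so that $\N_w=\mathcal Q\oplus\mathcal F$. We record two
properties of $w$.

First, $x(w)g_wx(w)\ne0$ for every $i$ and every $g\in G_i$. Write $p^\circ,c^\circ,g^\circ$ for
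the centered parts of $p_w,c_w,g_w$. Then $x(w)=i(p^\circ c^\circ-c^\circ p^\circ)\ne0$, which
settles the case of scalar $g$. Otherwise, the expansion of $x(w)g_wx(w)$ in reduced words
contains $c^\circ p^\circ g^\circ p^\circ c^\circ$ if $i\ne1$, and
$p^\circ c^\circ g^\circ c^\circ p^\circ$ if $i=1$. This word is nonzero and orthogonal to all the
other terms.

Second, $x(w)$ has central support $1_{\mathcal Q}$. Indeed, by comparison of traces the atoms
supplied by Lemma \ref{atom} exhaust $\mathcal F$, and $x(w)$ vanishes on each of them. So $x(w)$
is a nonzero element of the factor $\mathcal Q$.

Choose countable dense subgroups $G_i^0\subset G_i$, and let $\gamma$ range over the words in
them. The second property says that $\bigvee_\gamma\ell(\gamma_wx(w))=1_{\mathcal Q}$. By Lemma
\ref{rank} and Proposition \ref{seed}, a generic $u$ satisfies the following:
\begin{enumerate}[(a)]
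\item $x(u)g_ux(u)\ne0$ for all $i$ and all $g\in G_i^0$;
\item $\tau\big(\bigvee_\gamma\ell(\gamma_ux(u))\big)\ge\tau(1_{\mathcal Q})$;
\item $\ell(x(u))$ is full for $H_u$.
\end{enumerate}
Let $z$ be the block above $\ell(x(u))$. By (a), the blocks $z$ and $g_uzg_u^*$ are not
orthogonal, so they are equal. Thus $z$ is a central projection of $\N_u$ with $\N_uz=z\M z$. It
dominates every $\ell(\gamma_ux(u))$, so $\tau(z)\ge\tau(1_{\mathcal Q})$ by (b).

Lemma \ref{atom} provides an atom of $\N_u$ for each obstruction. These atoms are orthogonal to
each other and to $z$. Their traces are at least the corresponding weights, which add up to
$1-\tau(1_{\mathcal Q})$. So equality holds throughout, and $\N_u(1-z)\simeq\mathcal F$.\qed

\begin{Th}\label{main}
Let $\M$ be a type II$_1$ factor with separable predual. Let $G_1,\ldots,G_n$ $(n\ge2)$ be
subgroups of $\U(\M)$ with $\A_i=W^*(G_i)\ne\C1$. The following are equivalent.
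\begin{enumerate}[(i)]
\item $\N_u=\M$ for some $u\in\U(\M)^n$.
\item $\{u\ |\ H_u=\U(\M)\}$ is a dense $G_\delta$ subset of $\U(\M)^n$, both for the operator
norm and for $\|\cdot\|_2$.
\item $\A_1*\cdots*\A_n$ is a factor.
\item $\sum_id(\A_i)\ge1$, and $(\A_i)$ is not dihedral.
\end{enumerate}
\end{Th}
\pf Two projections generate an algebra of type I. This fact and (\ref{free}) show that (iii) and
(iv) are equivalent. The same fact and Lemma \ref{atom} show that (i) implies (iv). Clearly (ii)
implies (i).

If (iv) holds, then $\mathcal F=0$, and Theorem \ref{structure} gives $H_u=\U(\M)$ for generic $u$.
So the set in (ii) is dense in both topologies. It equals
$\bigcap_{y,k}\bigcup_\gamma\{u\ |\ \|\gamma_u-y\|_2<1/k\}$, where $y$ runs over a countable dense
subset of $\U(\M)$ and $\gamma$ over the words in the $G_i$. So it is a $G_\delta$ set in both.\qed

\section{Some Applications}

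In this section $\M$ is an arbitrary type II$_1$ factor with separable predual. Conjugating all the
groups by $u_1^*$ shows that, in Theorem \ref{main}(ii), we may keep $G_1$ fixed and move only the
others. Cyclic groups give the counterpart of Gerhardt's theorem.

\begin{Col}\label{classes}
Let $g_1,\ldots,g_n$ $(n\ge2)$ be non-scalar unitaries in $\M$. Let $\alpha_i$ be the largest trace
of an eigenprojection of $g_i$, or $0$ if there is none. Some conjugates of the $g_i$ topologically
generate $\U(\M)$ if and only if $\sum\alpha_i\le n-1$ and it is not the case that $n=2$ and both
spectra have two points.
\end{Col}

Unitaries without eigenvalues are norm dense in $\U(\M)$, and they generate algebras with $d=1$. The
same holds for self-adjoint elements. This gives the next two corollaries. The first extends the
relative generation theorem of \cite{OA}.

\begin{Col}
For every von Neumann subalgebra $\mathcal P\ne\C1$ of $\M$, the unitaries $u$ with
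$W^*(\mathcal P,u)=\M$ form a norm dense $G_\delta$ set, and likewise for self-adjoint elements. In
particular, every non-scalar self-adjoint element is the real part of a generator, and the single
generators of $\M$ are norm dense in $\M$.
\end{Col}

\begin{Col}
A generic pair of unitaries topologically generates $\U(\M)$. Given countably many non-scalar
unitaries $g_j$, there is one Haar unitary $h$ such that every pair $g_j,h$ topologically generates
$\U(\M)$.
\end{Col}

Theorem \ref{main}, applied to groups generated by symmetries, settles generation by projections.

\begin{Col}
$\M$ is generated by projections of prescribed traces $t_1,\ldots,t_n\in(0,1)$ if and only if
$n\ge3$ and $\sum_i\min\{t_i,1-t_i\}\ge1$.
\end{Col}

\begin{Col}\label{groups}
Let $\Gamma_1,\Gamma_2$ be nontrivial finite groups, not both of order two. Then $\Gamma_1*\Gamma_2$
is isomorphic to a dense subgroup of $\U(\M)$.
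\end{Col}
\pf Embed each $L(\Gamma_i)$ in $\M$, preserving the canonical trace. Since
$d(L(\Gamma_i))=1-1/|\Gamma_i|$, generic conjugates generate a dense subgroup. In a free
configuration $w$ we have $\gamma_w-1\ne0$ for every nontrivial $\gamma\in\Gamma_1*\Gamma_2$. By Lemma
\ref{rank} the same holds for generic $u$.\qed

\noindent{\bf Examples: } (i) By Corollary \ref{groups}, $\U(\M)$ contains a dense copy of
$PSL_2(\mathbb Z)=\mathbb Z_2*\mathbb Z_3$. In particular $\M$ is generated by two unitaries of
orders two and three. (ii) $\M$ is generated by three projections of trace $1/3$, and never by three
projections of smaller trace. (iii) If $\A$ is any maximal abelian subalgebra, or any hyperfinite type
II$_1$ subfactor, then $\M=\A\vee u\A u^*$ for unitaries $u$ arbitrarily near $1$.

\end{document}
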